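\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\hat\alpha}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\re}{Re}

\title{Global-in-time justification of the discrete nonlinear Schr\"odinger
equation for a parametrically driven damped Klein-Gordon lattice
with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Klein-Gordon lattice whose coupling, damping and parametric drive
are of order $\ep^2$. Its reduction to a discrete nonlinear Schr\"odinger
equation is known to have error $\mathcal O(\ep^3)$ for square-summable data of
size $\ep$ and times of order $\ep^{-2}$. For a stiffening nonlinearity, we
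prove that every solution with bounded data, however large, shrinks to size
$\mathcal O(\ep)$. For a softening nonlinearity this holds in a ball independent
of $\ep$. If the scaled coupling is weak and the parameters avoid two
bifurcation surfaces, each such solution then stays $\mathcal O(\ep^3)$-close to
a single Schr\"odinger solution for all time, in any dimension and without any
stability assumption. A corrected autonomous equation gives an exponentially
small error. We also show that the restriction on the coupling cannot be
removed.
\end{abstract}

\section{Introduction}

This paper concerns the damped, parametrically driven discrete Klein-Gordon
(dKG) equation
\begin{equation}\label{dKG}
\ddot u_j=-u_j-\xi u_j^3+\ep^2\left[\kappa\Delta u_j-\al\dot u_j
+2h\cos(2\Omega t)u_j\right],\qquad j\in\mathbb Z^d .
\end{equation}
Here $u_j(t)$ is real, $\Delta u_j=\sum_{|k-j|=1}(u_k-u_j)$ and
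$\Omega=1+\ep^2\Lambda/2$. The parameters $\xi\ne0$, $\kappa\ge0$, $\al>0$ and
$h,\Lambda\in\mathbb R$ measure nonlinearity, coupling, damping, drive and
detuning. Such lattices describe pendula on a vibrating support and arrays of
microresonators.

With $\tau=\ep^2t/2$, small oscillations are customarily approximated by
\begin{equation}\label{ansatz}
\phi_j(t)=\ep A_j(\tau)e^{i\Omega t}
+\frac{\ep^3}{8}\left[\xi A_j(\tau)^3-hA_j(\tau)\right]e^{3i\Omega t}+\cc,
\end{equation}
where $A$ solves the discrete nonlinear Schr\"odinger (dNLS) equation
\begin{equation}\label{dNLS}
iA_j'=\kappa\Delta A_j-i\al A_j+\Lambda A_j-3\xi|A_j|^2A_j+h\bar A_j,
\qquad {}'=d/d\tau .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $\ell^p(\mathbb Z^d)$ and measure the
error by
\[
\mathcal E_p(t)=\|u(t)-\phi(t)\|_p+\|\dot u(t)-\dot\phi(t)\|_p .
\]

Muda, Akbar, Kusdiantara, Gunara and Susanto \cite{muda} justified this
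reduction for $d=\kappa=1$. They proved that if $A(0)\in\ell^2$ and
$\mathcal E_2(0)=\mathcal O(\ep^3)$, then $\mathcal E_2(t)\le C(\tau_0)\ep^3$
for $0\le t\le2\tau_0\ep^{-2}$. A finite lattice with external drive is treated
in \cite{muda2}. For the Hamiltonian lattice, Pelinovsky, Penati and Paleari
\cite{ppp} had reached times of order $\ep^{-2}|\log\ep|$ with a weaker error
bound; see also \cite{pp,ppp2} for normal forms and breathers. The error bounds
of \cite{muda,muda2,ppp} hold for a finite time and assume that the solution
already has the size of the ansatz. They do not cover the state that a driven
lattice eventually reaches.

We address both restrictions. Theorem~\ref{thm:attr} shows, at any coupling,
that the size $\mathcal O(\ep)$ is a consequence of the dynamics, even when the
drive is stronger than the damping. Theorem~\ref{thm:main}, our main result,
gives the error $\mathcal O(\ep^3)$ on an infinite time interval for
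$\kappa\le\kappa_0$, where $\kappa_0$ depends neither on $\ep$ nor on the
solution. It covers unstable solitons, fronts and data without spatial decay.
A positive $\kappa$ can be scaled to $1$, so the condition means that the
coupling is small relative to the other parameters.

Several ideas are borrowed. Attractivity of a modulation ansatz, approximation
by a succession of envelope solutions, and comparison of attractors in weighted
norms were developed for the Ginzburg-Landau equation in
\cite{eckhaus,schneider,ms}. Murdock \cite{murdock} showed, in finite
dimensions, that averaging can be valid for all time under hyperbolicity and
transversality if the initial value may be adjusted. Lipschitz shadowing for
Morse-Smale systems is treated in \cite{pilyugin,act}, and Tikhomirov
\cite{tikh} recently proved structural stability in $\ell^p$ for an infinite
product of scalar Morse-Smale maps. Our changes of variables are those of
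classical averaging \cite{svm} and of Neishtadt \cite{neishtadt}. What we add is
a localised energy that exploits nonlinear detuning uniformly in $\ep$, and a
proof that the infinite lattice \eqref{dNLS} has the required shadowing property
along all of its orbits.

Section~\ref{sec:prelim} contains the energy estimate and the linear theory.
The theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:fail} shows
that the all-time bound fails on an open set of parameters at stronger coupling.
The appendix treats solitons at arbitrary coupling.

\section{Analytical formulation and preliminary results}\label{sec:prelim}

We fix $d,\xi,\al,h,\Lambda$ and an upper bound for $\kappa$. Positive constants
$c,C$ may depend on these, but not on $\ep$, $\kappa$ or time. Put
$z_j=(u_j,v_j)=(u_j,\dot u_j)$ and
\[
e(u,v)=\tfrac12v^2+\tfrac12u^2+\tfrac14\xi u^4,\qquad E(t)=\sup_je(z_j(t)).
\]
Equations \eqref{dKG} and \eqref{dNLS} are polynomial ordinary differential
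equations in $\ell^p$, $1\le p\le\infty$. They are therefore locally well posed
in both time directions.

Let $\mathcal D$ be the component of $\{e\le E_1\}$ containing the origin. Here
$E_1>0$ is arbitrary if $\xi>0$ and sufficiently small if $\xi<0$. Then
$|z|^2\le4e(z)$ on $\mathcal D$, and on the whole plane if $\xi>0$. Let
$\mathcal L_0=v\partial_u-(u+\xi u^3)\partial_v$. The first lemma constructs a
function that cancels the work done by the drive.

\begin{lemma}\label{lem:corr}
For small $\ep$ there is a smooth $w:\mathcal D\to\mathbb C$ such that
\[
\mathcal L_0w+(2i\Omega-\ep^2)w=-uv,\qquad |w|\le C,\qquad|\nabla w|\le C/\ep .
\]
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $\mathcal L_0$. The orbit with energy
$e=a^2/2+\xi a^4/4$ has half-period
\[
T(e)=\int_{-\pi/2}^{\pi/2}
\Big(1+\tfrac12\xi a^2(1+\sin^2\vartheta)\Big)^{-1/2}d\vartheta
=\pi\Big(1-\tfrac34\xi e+\mathcal O(e^2)\Big),
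\]
which is smooth on $[0,E_1]$. For $e>0$ we have $0<T<\pi$ if $\xi>0$, and
$\pi<T<3\pi/2$ if $\xi<0$. Hence $|\sin T(e)|\ge ce$.

Put $\lambda=2i\Omega-\ep^2$. Since $\Phi_Tz=-z$, the function $uv$ has period
$T$ along the flow. Thus
\[
w(z):=\int_0^\infty \exp(\lambda s)(uv)(\Phi_sz)\,ds
=\frac{1}{1-\exp(\lambda T)}\int_0^{T}\exp(\lambda s)(uv)(\Phi_sz)\,ds,
\qquad T=T(e(z)).
\]
The first expression shows that $w$ solves the equation, and the second that it
is smooth. The modulus of the denominator is at least $1-\exp(-\ep^2T)\ge c\ep^2$.
It is also at least $2|\sin T|-C\ep^2$. A convex combination of these bounds gives
$|1-\exp(\lambda T)|\ge c(|z|^2+\ep^2)$.

The last integral is $\mathcal O(|z|^2)$. Its gradient and that of the
denominator are $\mathcal O(|z|)$. Therefore $|w|\le C$ and
$|\nabla w|\le C|z|/(|z|^2+\ep^2)\le C/\ep$.
\end{proof}

\begin{lemma}\label{lem:energy}
There are $K,r_0,\ep_0>0$ with the following property for $\ep<\ep_0$. Let
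$z(t_0)\in\ell^\infty$, and assume $\|z(t_0)\|_\infty\le r_0$ if $\xi<0$. Then the
solution of \eqref{dKG} exists for all $t\ge t_0$, and
\begin{equation}\label{absorb}
E(t)\le K\left(E(t_0)\exp\big(-\al\ep^2(t-t_0)/2\big)+\ep^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Set $\delta=\al/20$.

\textbf{1. A localised energy.} If $\xi>0$, then $|uv|\le Ce^{3/4}$. Choose $E_1$
so large that $2|huv|\le\delta e$ for $e\ge E_1/2$. Let $\chi=\chi(e)\in[0,1]$ be
smooth, equal to $1$ for $e\le E_1/2$ and to $0$ for $e\ge3E_1/4$.

If $\xi<0$, choose $E_1$ so small that $\al|\xi|u^4/4\le\delta e$ on
$\mathcal D$, and take $\chi=1$. In this case we work on a time interval on which
all $z_j$ lie in $\mathcal D$.

Fix a site $m$ and let $\rho_j=\exp(-\eta|j-m|_1)$, with $\eta\in(0,1]$ to be
chosen. Put $W_j=\re\big(e^{2i\Omega t}(\chi w)(z_j)\big)$,
$N=\sum_j\rho_je(z_j)$ and
\[
\mathcal H=N+\ep^2\sum_j\rho_j\Big(\frac{\al}{2}u_jv_j+2hW_j\Big)
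+\frac{\ep^2\kappa}{4}\sum_{\{j,k\}}(\rho_j+\rho_k)(u_j-u_k)^2 ,
\]
where the last sum runs over the edges of the lattice. Neighbouring weights are
comparable, so for fixed $\eta$
\begin{equation}\label{HN}
|\mathcal H-N|\le C\ep^2(N+1).
\end{equation}

\textbf{2. Its derivative.} Let $g_j$ be the square bracket in \eqref{dKG}. Then
\begin{gather*}
\frac{d}{dt}e(z_j)=\ep^2v_jg_j,\qquad
\frac{d}{dt}(u_jv_j)=v_j^2-u_j^2-\xi u_j^4+\ep^2u_jg_j,\\
\dot W_j=-\chi\cos(2\Omega t)u_jv_j+\ep^2W_j
+\ep^2g_j\re\big(e^{2i\Omega t}\partial_v(\chi w)\big).
\end{gather*}
After summing the coupling term by parts we obtain
\begin{align*}
\ep^{-2}\dot{\mathcal H}={}&-\al N
+\sum_j\rho_j\Big[-\frac{\al\xi}{4}u_j^4+2h(1-\chi)\cos(2\Omega t)u_jv_j\Big]\\
&-\frac\kappa2\sum_{\{j,k\}}(\rho_j-\rho_k)(u_j-u_k)(v_j+v_k)\\
&+\ep^2\sum_j\rho_j\Big[2hW_j+\frac{\al}{2}u_jg_j
+2hg_j\re\big(e^{2i\Omega t}\partial_v(\chi w)\big)\Big].
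\end{align*}
The sum in the first line is at most $\delta N$. Since
$|\rho_j-\rho_k|\le\eta(\rho_j+\rho_k)$, the second line is at most $C\eta N$ with
$C$ independent of $\eta$. We now fix $\eta$ so that $C\eta\le\delta$.

We have $\sum\rho_jg_j^2\le CN$ and $\sum\rho_j\le C$. By Lemma~\ref{lem:corr}
and the Cauchy-Schwarz inequality, the third line is at most
\[
C\ep^2+C\ep^2N+C\ep\sqrt N\le2\delta N+C\ep^2
\]
for small $\ep$. With \eqref{HN}, this gives
\[
\ep^{-2}\dot{\mathcal H}\le-\tfrac34\al N+C\ep^2
\le-\tfrac12\al\mathcal H+C\ep^2 .
\]

\textbf{3. Conclusion.} Integrate, and use \eqref{HN}, $e(z_m)\le N$ and
$N(t_0)\le CE(t_0)$. The constants do not depend on $m$, so \eqref{absorb}
follows. If $\xi<0$, take $r_0$ and $\ep_0$ so small that its right side is at
most $E_1/2$. Then no site can leave $\mathcal D$, by continuity in $\ell^\infty$.
In both cases the solution stays bounded and is global.
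\end{proof}

We call a solution \emph{admissible} if it satisfies the hypothesis of
Lemma~\ref{lem:energy} at $t_0=0$. For $\xi>0$ this only means that its data are
bounded.

Next we pass to the envelope. Put $\theta=\Omega t=\tau/\mu$, where
$\mu=\ep^2/(2\Omega)$, and define $B$ by
\[
u=\ep\big(Be^{i\theta}+\cc\big),\qquad
\dot u=\ep\Omega\big(iBe^{i\theta}+\cc\big).
\]
With $U=Be^{i\theta}+\cc$, equation \eqref{dKG} is equivalent to
\begin{equation}\label{env}
B'=F_\ep(B,\theta):=-\frac{i}{\Omega}e^{-i\theta}
\Big[\Big(\Lambda+\frac{\ep^2\Lambda^2}{4}+\kappa\Delta+2h\cos2\theta\Big)U
-\xi U^3-\al\Omega\big(iBe^{i\theta}+\cc\big)\Big].
\end{equation}
We write \eqref{dNLS} as $A'=F(A)$, where
\[
F(A)_j=f(A_j)-i\kappa\Delta A_j,\qquad
f(x)=-\al x-i\big(\Lambda x-3\xi|x|^2x+h\bar x\big).
\]
Derivatives and linearity are understood over $\mathbb R$.

For a bounded continuous function $X$ from an interval $I$ to $\ell^\infty$, let
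\[
\tn X_p=\Big\|\big(\sup_{\tau\in I}|X_j(\tau)|\big)_j\Big\|_p .
\]
A map $Q(X,\theta)$ on a ball of $\ell^\infty$ is called \emph{tame} if
$Q(0,\theta)=0$ and
\[
\tn{Q(X,\theta)-Q(\tilde X,\theta)}_p\le C\tn{X-\tilde X}_p
\]
for functions with values in that ball, uniformly in $\ep$, $I$ and
$p\in[1,\infty]$. One-point intervals are allowed. A polynomial in finitely many
translates of $X$ and $\bar X$, with bounded coefficients and no constant term,
is tame on every ball.

\begin{lemma}\label{lem:nf}
Let $r>1$. For small $\ep$ there are smooth tame maps $Q,\mathcal R$ on
$\{\|Z\|_\infty\le r\}$, $\pi$-periodic in $\theta$, such that the change of
variables $B=Z+\ep^2Q(Z,\theta)$ covers $\{\|B\|_\infty\le r-1\}$ and transforms
\eqref{env} into
\begin{equation}\label{NF}
Z'=F(Z)+\ep^2\mathcal R(Z,\theta).
\end{equation}
If $A$ solves \eqref{dNLS} and $\|A\|_\infty,\|Z\|_\infty\le r$, then
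\begin{equation}\label{equiv}
c\ep\|Z-A\|_p-C\ep^3\|A\|_p\le\mathcal E_p\le C\ep\|Z-A\|_p+C\ep^3\|A\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The field $F_\ep$ is $\pi$-periodic in $\theta$. Its mean
$\langle F_\ep\rangle$ equals $F$ plus $\ep^2$ times a tame polynomial. Let $P$ be
the $\theta$-primitive of $F_\ep-\langle F_\ep\rangle$ with zero mean, and set
$Z=B-\mu P(B,\theta)$.

For $\|Z\|_\infty\le r$, the map $B\mapsto Z+\mu P(B,\theta)$ is a contraction of
the ball of radius $r+1$. Its successive iterates have Lipschitz constant at most
$2$ with respect to $Z$ in each norm $\tn\cdot_p$. Hence the fixed point
$B(Z,\theta)$ is tame, and so is $Q=\ep^{-2}\mu P(B,\theta)$. Moreover,
\[
Z'=\langle F_\ep\rangle(B)-\mu DP(B,\theta)F_\ep(B,\theta).
\]
The right side differs from $F(Z)=F(B-\mu P)$ by $\ep^2$ times a tame polynomial
in $B$. This proves \eqref{NF}.

Finally, $\phi$ and $\dot\phi$ differ from $\ep(Ae^{i\theta}+\cc)$ and
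$\ep\Omega(iAe^{i\theta}+\cc)$ by $\ep^3$ times tame polynomials in $A$. This
gives \eqref{equiv}.
\end{proof}

\begin{lemma}\label{lem:finite}
(i) Let $X$ solve one of \eqref{dNLS}, \eqref{NF} on an interval $I$ of length at
most $\tau_0$, with $\tn X_\infty\le r-1$. Let $\tilde X$ solve the other equation,
with $\|\tilde X(\sigma)-X(\sigma)\|_\infty\le C_0\ep^2$ at some $\sigma\in I$. For
small $\ep$, $\tilde X$ exists on $I$ and, with $C=C(r,\tau_0)$,
\[
\tn X_p\le C\|X(\sigma)\|_p,\qquad
\tn{\tilde X-X}_p\le C\big(\|\tilde X(\sigma)-X(\sigma)\|_p
+\ep^2\|X(\sigma)\|_p\big).
\]
(ii) There is $K_1$ such that every solution $X$ of \eqref{dNLS} with bounded data
exists for $\tau\ge0$ and satisfies
\begin{equation}\label{Xbound}
\|X(\tau)\|_\infty\le K_1\big(1+\|X(0)\|_\infty e^{-\al\tau/2}\big).
\end{equation}
The same holds for \eqref{NF} if $\|X(0)\|_\infty\le R$ and $\ep<\ep_0(R)$.
\end{lemma}

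\begin{proof}
(i) While $\tilde X$ stays in the ball of radius $r$, we have
$\|X'\|_p\le C\|X\|_p$ and
\[
\|(\tilde X-X)'\|_p\le C\|\tilde X-X\|_p+C\ep^2\|X\|_p .
\]
Apply Gronwall's inequality, and then Minkowski's inequality in the form
$\tn W_p\le\|W(\sigma)\|_p+\int_I\|W'\|_p$. The case $p=\infty$ shows that
$\tilde X$ does not leave the ball.

(ii) If $B(0)$ is bounded independently of $\ep$, then for small $\ep$ the solution
is admissible and $E(0)\le3\ep^2\|B(0)\|_\infty^2$. Also
$\ep^2\|B\|_\infty^2\le2E$. Thus \eqref{absorb} gives \eqref{Xbound} for $Z$.

Given $A$, take $Z(0)=A(0)$ and let $\ep\to0$. By (i), the bound passes to $A$ on
each compact part of its interval of existence. Hence $A$ is global.
\end{proof}

The last two lemmas concern a single site. They use the hypothesis
\begin{equation}\label{H}
h^2\ne\al^2,\qquad h^2\ne\al^2+\Lambda^2. \tag{H}
\end{equation}

\begin{lemma}\label{lem:planar}
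Under \eqref{H}, the equation $x'=f(x)$ has, up to time shifts, finitely many
solutions that are bounded on $\mathbb R$. Each is a hyperbolic equilibrium or
runs from a saddle to a sink.
\end{lemma}

\begin{proof}
The divergence of $f$ is $-2\al$, and $\det Df(0)=\al^2+\Lambda^2-h^2\ne0$. A
nonzero equilibrium satisfies
\[
(q-i\al)x=-h\bar x,\qquad q=\Lambda-3\xi|x|^2 .
\]
Thus $q=\pm\sqrt{h^2-\al^2}\ne0$, and each sign gives at most one pair $\pm x$.
Using $h\re x^2=-q|x|^2$, we find
\[
\det Df(x)=\al^2+(q-3\xi|x|^2)^2-|h-3\xi x^2|^2=-12\xi q|x|^2\ne0 .
\]
Every equilibrium is therefore a hyperbolic saddle or sink. A nonzero saddle has
$\xi q>0$, which forces $|\Lambda|>|q|$, and then the origin is a sink. So the set
of saddles is empty, $\{0\}$, or one pair $\{\pm x\}$.

The flow contracts area, so it has no invariant Jordan curve. This excludes
periodic and homoclinic orbits. It also excludes an orbit from $x$ to $-x$, because
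$f$ is odd and the reflected orbit would close a loop. There are thus no saddle
connections.

A limit set that contains a sink reduces to that sink. By the
Poincar\'e-Bendixson theorem, a bounded nonconstant orbit now converges to an
equilibrium in each time direction. It starts at a saddle, and so ends at a sink.
It is one of the at most four unstable branches of the saddles.
\end{proof}

\begin{lemma}\label{lem:inverse}
Assume \eqref{H} and let $r>0$. There are $\delta_0,\sigma_0,\Gamma>0$ with the
following property. Let $x$ be a $C^1$ function with $|x|\le r$ and
$|x'-f(x)|\le\delta_0$ on $[a,\infty)$, and put $I=[a+\sigma_0,\infty)$. Then there
is a linear operator $G$ on $C_b(I,\mathbb C)$ with $\|G\|\le\Gamma$ and
\[
(Gg)'-Df(x)Gg=g .
\]
The case $a=-\infty$, $I=\mathbb R$ is included.
\end{lemma}

\begin{proof}
\textbf{1. Exact orbits.} Let $\gamma$ be one of the solutions in
Lemma~\ref{lem:planar}. If it is an equilibrium, convolution with the exponentially
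decaying Green function gives a bounded right inverse $G_\gamma$ of
$\partial_\tau-Df(\gamma)$ on $C_b(\mathbb R)$.

Otherwise, for large $T_1$, $Df(\gamma)$ is close to a constant hyperbolic matrix on
$(-\infty,-T_1]$. A Neumann series gives a bounded right inverse there. Continue
the resulting solution forward as the solution of an initial value problem. It
stays bounded by $C\sup|g|$, because $Df(\gamma)$ tends to a matrix whose
eigenvalues have negative real parts. This defines $G_\gamma$. By finiteness and
shift invariance, $\|G_\gamma\|\le\Gamma_0$ for all $\gamma$.

\textbf{2. Approximate orbits.} Given $T,\eta>0$, there are $\delta_0>0$ and
$\sigma_0\ge2T$ such that, for each $s\ge a+\sigma_0-T$, some $\gamma$ satisfies
$|x-\gamma|\le\eta$ on $[s-T,s+T]$. If not, take counterexamples with
$\delta_0\to0$ and $\sigma_0\to\infty$, shifted so that $s=0$. By the
Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution
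bounded on $\mathbb R$. This is a contradiction.

\textbf{3. Gluing.} Take a nonnegative $C^1$ partition of unity $(\chi_n)$ with
$\chi_n$ supported in $[(n-1)T,(n+1)T]$ and $|\chi_n'|\le2/T$. For each such
window that meets $I$, let $\gamma_n$ be given by Step 2. Extend $g$ continuously
to $\mathbb R$ by a constant and put $\tilde Gg=\sum_n\chi_nG_{\gamma_n}g$. On $I$,
\[
(\tilde Gg)'-Df(x)\tilde Gg=g+Sg,\qquad
Sg=\sum_n\big[\chi_n'+\chi_n(Df(\gamma_n)-Df(x))\big]G_{\gamma_n}g .
\]
We have $\|S\|\le(4/T+C\eta)\Gamma_0\le1/2$ for large $T$ and small $\eta$. Take
$G=\tilde G(1+S)^{-1}$ and $\Gamma=2\Gamma_0$.
\end{proof}

\section{Main results}\label{sec:main}

For an admissible solution, define the entry time
\[
t_*=\frac{2}{\al\ep^2}\log\max\Big\{1,\frac{E(0)}{\ep^2}\Big\},
\qquad\tau_*=\ep^2t_*/2 .
\]
The first theorem needs neither \eqref{H} nor weak coupling.

\begin{theorem}\label{thm:attr}
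For every $\kappa\ge0$ and $\tau_0>0$ there are $C,\ep_0>0$ such that, for
$\ep<\ep_0$, every admissible solution of \eqref{dKG} satisfies
\[
\|u(t)\|_\infty+\|\dot u(t)\|_\infty\le C\ep\qquad\text{for all }t\ge t_* .
\]
Moreover, for each $t_1\ge t_*$ there is a solution of \eqref{dNLS} with
$\mathcal E_\infty(t)\le C\ep^3$ on $[t_1,t_1+2\tau_0\ep^{-2}]$.
\end{theorem}

\begin{proof}
For $t\ge t_*$, Lemma~\ref{lem:energy} gives $E\le2K\ep^2$, and so
$\|Z\|_\infty\le2\sqrt K+1$. Let $A$ agree with $Z$ at time $t_1$, and apply
Lemma~\ref{lem:finite}(i) and \eqref{equiv}.
\end{proof}

The order of $t_*$ is optimal. A spatially uniform solution satisfies
$\dot E\ge-C\ep^2E$, so data of order one need a time at least
$c\ep^{-2}|\log\ep|$ to reach size $\mathcal O(\ep)$.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. There is $\kappa_0=\kappa_0(d,\xi,\al,h,\Lambda)>0$ such that,
for every $R>0$, there are $C,\ep_0>0$ for which the following hold whenever
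$0\le\kappa\le\kappa_0$ and $0<\ep<\ep_0$.
\begin{enumerate}
\item[(a)] For every admissible solution $u$ of \eqref{dKG} there is a solution $A$
of \eqref{dNLS} on $[\tau_*,\infty)$, with $\|A\|_\infty\le C$, such that
\begin{equation}\label{alltime}
\|u(t)-\phi(t)\|_\infty+\|\dot u(t)-\dot\phi(t)\|_\infty\le C\ep^3
\qquad\text{for all }t\ge t_* .
\end{equation}
If $\|z(0)\|_\infty\le R\ep$, then $t_*$ and $\tau_*$ can be replaced by $0$.
\item[(b)] For every solution of \eqref{dNLS} with $\|A(0)\|_\infty\le R$ there is a
solution of \eqref{dKG} with $\mathcal E_\infty(t)\le C\ep^3$ for all $t\ge0$.
\item[(c)] Let $h^2<\al^2+\Lambda^2$ and $1\le p<\infty$. If $\|z(0)\|_p\le R\ep$ in
(a), or $\|A(0)\|_p\le R$ in (b), then also $\mathcal E_p(t)\le C\ep^3$ for all
$t\ge0$.
\item[(d)] Let $\mathcal A$ be the set of values $A(0)$ of solutions of \eqref{dNLS}
that are bounded in $\ell^\infty$ on $\mathbb R$. Let $\mathcal A_\ep$ be the
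corresponding set of values $B(0)$ for \eqref{dKG}, where we require
$\sup_t\|z(t)\|_\infty\le r_0$ if $\xi<0$. The Hausdorff distance in $\ell^\infty$
between $\mathcal A_\ep$ and $\mathcal A$ is at most $C\ep^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\kappa\le1$ and $r_*=\max\{2K_1,2\sqrt K+1\}$. Let
$\delta_0,\sigma_0,\Gamma$ be given by Lemma~\ref{lem:inverse} with $r=r_*+1$. None
of these numbers depends on $R$.

\textbf{1. Correction on a half-line.} Let $\iota\in\{0,1\}$, and let $X$ solve
\[
X'=F(X)+\iota\ep^2\mathcal R(X,\theta),\qquad\|X\|_\infty\le r_*
\quad\text{on }[a,\infty).
\]
We seek a solution $X+W$ of the other equation, with $1-\iota$ in place of $\iota$,
on $I=[a+\sigma_0,\infty)$.

For small $\kappa$ and $\ep$, every component satisfies
$|X_j'-f(X_j)|\le4d\kappa r_*+C\ep^2\le\delta_0$. Lemma~\ref{lem:inverse} gives an
operator $G_j$ for each site. The diagonal operator $(Gg)_j=G_jg_j$ satisfies
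$\tn{Gg}_p\le\Gamma\tn g_p$ for every $p$. It preserves $C_b(I,\ell^\infty)$, because
the derivatives $(G_jg_j)'$ are uniformly bounded.

With $f$ acting componentwise, it suffices to solve $W=G\mathcal N(W)$, where
\begin{align*}
\mathcal N(W)={}&f(X+W)-f(X)-Df(X)W-i\kappa\Delta W\\
&+\ep^2\big[(1-\iota)\mathcal R(X+W,\theta)-\iota\mathcal R(X,\theta)\big].
\end{align*}
On $\{\tn W_\infty\le b\}$, with $b\le1$, the Lipschitz constant of $\mathcal N$ in
each norm $\tn\cdot_p$ is at most $C_*b+4d\kappa+C\ep^2$. Here $C_*$ depends only on
$f$ and $r_*$. Choose $b$ and $\kappa_0$, and then $\ep_0$, so that this is at most
$1/(2\Gamma)$.

We also have $\tn{\mathcal N(0)}_p\le C\ep^2\tn X_p$. The iteration starting from
$W=0$ therefore stays in the ball and converges. Its limit satisfies
\begin{equation}\label{shadow}
\tn W_p\le C\ep^2\tn X_p\qquad\text{for all }p\in[1,\infty].
\end{equation}

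\textbf{2. Proof of (a) and (b).} For an admissible solution take $X=Z$ and
$a=\tau_*$. Step 1 gives a solution $A$ on $[\tau_*+\sigma_0,\infty)$. By
Lemma~\ref{lem:finite}(i) it extends backward to $\tau_*$, with
$\|A-Z\|_\infty\le C\ep^2$. Now \eqref{equiv} gives \eqref{alltime}.

If $\|z(0)\|_\infty\le R\ep$ or $\|A(0)\|_\infty\le R$, take $X=Z$ or $X=A$
respectively. By \eqref{Xbound}, $X$ is bounded for $\tau\ge0$, and
$\|X\|_\infty\le r_*$ for $\tau\ge a$, with $a=a(R)$ independent of $\ep$. Apply
Step 1 and extend backward over $[0,a+\sigma_0]$ in the same way.

\textbf{3. Proof of (c).} In view of \eqref{shadow}, \eqref{equiv} and
Lemma~\ref{lem:finite}(i), it is enough to show that $\tn X_p\le C\|X(a)\|_p$ on
$[a,\infty)$. Put $g_j=X_j'-f(X_j)$. We claim that, for every $s>a$,
\begin{equation}\label{sink}
\sup_{[a,s]}|X_j|\le C_1\Big(|X_j(a)|+\sup_{[a,s]}|g_j|\Big),
\end{equation}
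with $C_1$ depending only on $f$ and $r_*$. The origin is now a sink, so variation
of constants proves \eqref{sink} whenever the bracket is below some $\delta_1>0$.
Otherwise it holds as soon as $C_1\ge r_*/\delta_1$.

Take $\ell^p$ norms in \eqref{sink}. On $[a,s]$ we get
\[
\tn X_p\le C_1\|X(a)\|_p+C_1(4d\kappa+C\ep^2)\tn X_p .
\]
The left side is finite by Lemma~\ref{lem:finite}(i). Decrease $\kappa_0$ and
$\ep_0$, absorb the last term, and let $s\to\infty$.

\textbf{4. Proof of (d).} Let the initial time tend to $-\infty$ in \eqref{absorb}
and \eqref{Xbound}. The solutions in question then satisfy $\|X\|_\infty\le r_*$ on
$\mathbb R$. Apply Step 1 with $a=-\infty$ and both values of $\iota$, and recall
that $B-Z=\mathcal O(\ep^2)$.
\end{proof}

Theorem~\ref{thm:main} selects the initial value of the second solution, whereas
the finite-time bound of \cite{muda} holds for all nearby data. This difference is
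unavoidable whenever $f$ has a saddle. Indeed, apply (b) to a spatially uniform
solution that starts within $\ep^2$ of the saddle on its unstable manifold. The
resulting $u$ starts $\mathcal O(\ep^3)$-close to the ansatz built on the saddle,
and ends at a distance of order $\ep$ from it.

The all-time error becomes exponentially small if \eqref{dNLS} is corrected.

\begin{theorem}\label{thm:exp}
Assume \eqref{H} and $\kappa\le\kappa_0$. For small $\ep$ there are an autonomous
vector field $V_\ep=F+\mathcal O(\ep^2)$ and a change of variables
$\Psi_\ep(\cdot,\theta)=\mathrm{id}+\mathcal O(\ep^2)$, $\pi$-periodic in $\theta$,
both analytic on a fixed ball of $\ell^\infty$, with the following property. For
every admissible solution of \eqref{dKG} there is a solution of $A'=V_\ep(A)$ such
that
\[
\|B(\tau)-\Psi_\ep(A(\tau),\theta)\|_\infty\le C\exp(-c/\ep^2)
\qquad\text{for all }\tau\ge\tau_* .
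\]
\end{theorem}

\begin{proof}
We first carry out Neishtadt's iteration \cite{neishtadt}. Complexify the real and
imaginary parts of $Z$ separately. The construction in Lemma~\ref{lem:nf} is then
holomorphic on the complex ball of radius $r_*+5$.

Suppose that $X'=V(X)+g(X,\theta)$ on a ball of radius $\varrho$, where
$\|V\|\le M$ and $\|g\|\le m\le M$ in the supremum norm. Let $P$ be the primitive of
$g-\langle g\rangle$ with zero mean. The substitution $X=Y+\mu P(Y,\theta)$ gives
$Y'=V+\langle g\rangle+g_+$, where
\[
(1+\mu DP)g_+=(V+g)(Y+\mu P)-(V+g)(Y)-\mu DP\,(V+\langle g\rangle).
\]
Let $\beta=C_2M\mu$, with $C_2$ a large constant. On the ball of radius
$\varrho-\beta$, Cauchy's estimates give $\|g_+\|\le CM\mu m/\beta\le m/2$.

Start from \eqref{NF}, with $m=C\ep^2$ and $M=\|F\|+1$, and perform
$\lfloor1/\beta\rfloor$ steps. The corrections are bounded by geometric series. On
the ball of radius $r_*+4$ we obtain $B=\Psi_\ep(Y,\theta)$ and
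\[
Y'=V_\ep(Y)+g_\ep(Y,\theta),\qquad\|g_\ep\|\le C\exp(-c/\ep^2).
\]
By Cauchy's estimates, $V_\ep-F$ and $\Psi_\ep-\mathrm{id}$ are $\mathcal O(\ep^2)$ in
$C^1$ on the ball of radius $r_*+3$. For an admissible solution, $Y$ is therefore
defined for $\tau\ge\tau_*$, and $\|Y\|_\infty\le r_*+C\ep^2$.

Now repeat Step 1 of the previous proof with $X=Y$ and $p=\infty$. The second line
of $\mathcal N$ is replaced by
\[
(V_\ep-F)(Y+W)-(V_\ep-F)(Y)-g_\ep(Y,\theta).
\]
Its Lipschitz constant is still $\mathcal O(\ep^2)$, while $\mathcal N(0)=-g_\ep$.
Hence $\tn W_\infty\le C\exp(-c/\ep^2)$. Gronwall's inequality extends $A=Y+W$ and
this bound backward over $[\tau_*,\tau_*+\sigma_0]$.
\end{proof}

\section{Failure of the all-time bound at stronger coupling}\label{sec:fail}

Our $\kappa_0$ comes from a compactness argument and is not explicit. Some
restriction is necessary, however. If the zero state has a neutral Fourier mode,
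then in general no choice of dNLS data gives \eqref{alltime}.

\begin{proposition}\label{prop:fail}
Suppose that some $s\in[0,4d\kappa]$ satisfies
\[
(\Lambda-s)^2+\al^2=h^2,\qquad
D:=\al^2\Lambda+\tfrac14(\Lambda-s)(2\Lambda^2-h^2)\ne0 .
\]
There are $c,c_0>0$ such that, for every $R$ and all small $\ep$, equation
\eqref{dKG} has a solution with $\|z(0)\|_\infty=\mathcal O(\ep^2)$ for which
\[
\sup_{0\le t\le2c_0\ep^{-4}}\mathcal E_\infty(t)\ge c\ep^2
\]
for every solution of \eqref{dNLS} with $\|A\|_\infty\le R$.
\end{proposition}

\begin{proof}
Choose $k\in\mathbb R^d$ with $4\kappa\sum_l\sin^2(k_l/2)=s$, and put
$\psi_n=(\cos(nk\cdot j))_j$ for $n\ge0$. Then $\kappa\Delta\psi_n=-s_n\psi_n$, with
$s_n\in[0,4d\kappa]$ and $s_1=s$. On multiples of $\psi_n$, the operator $DF(0)$
acts as $L_{s_n}$, where
\[
L_\sigma x=-\al x-i\big((\Lambda-\sigma)x+h\bar x\big).
\]
The eigenvalues of $L_\sigma$ are $-\al\pm\sqrt{h^2-(\Lambda-\sigma)^2}$. Those of
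$L_s$ are $0$ and $-2\al$. Let $x_0$ be a unit null vector of $L_s$, and let
$\omega$ be the real linear functional with $\omega L_s=0$ and $\omega(x_0)=1$.

\textbf{1. The neutral mode drifts in the dKG equation.} The linear part of
\eqref{dKG} has the solution $y(t)\psi_1$ if
\[
\ddot y+\ep^2\al\dot y+(1+\ep^2s)y=2\ep^2h\cos(2\Omega t)y .
\]
Seek $y=e^{\nu t}\sum_{n\text{ odd}}a_ne^{in\Omega t}$, with $a_{-n}=\bar a_n$ and
$\nu=\ep^4m/2$, where $m$ is real and bounded. The equations are
\[
\big[(\nu+in\Omega)^2+\ep^2\al(\nu+in\Omega)+1+\ep^2s\big]a_n
=\ep^2h(a_{n-2}+a_{n+2}).
\]
For $n\ge3$ the bracket has modulus at least $n^2/2$. A Neumann series determines
these $a_n$ as complex multiples of $a_1$, continuously in $m$. It gives
$\sum_{n\ge3}n^2|a_n|\le C\ep^2|a_1|$ and $a_3=(-\ep^2h/8+\mathcal O(\ep^4))a_1$. The
equation for $n=1$ becomes $\zeta a_1=h\bar a_1$, with
\[
\zeta=s-\Lambda-\frac{\ep^2}{8}(2\Lambda^2-h^2)+i\Omega(\al+\ep^2m)+\mathcal O(\ep^4),
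\qquad|\zeta|^2=h^2+\ep^2(D+2\al m)+\mathcal O(\ep^4).
\]
By the intermediate value theorem, $|\zeta|=|h|$ for some
$m=-D/(2\al)+\mathcal O(\ep^2)$. There is then a solution with $|a_1|=1$. It
satisfies $L_sa_1=\mathcal O(\ep^2)$, so we may take $a_1=x_0+\mathcal O(\ep^2)$. The
linear part of \eqref{env} thus has a solution $b(\tau)\psi_1$ with
\begin{equation}\label{drift}
b(\tau)=e^{\ep^2m\tau}\big(x_0+\mathcal O(\ep^2)\big).
\end{equation}

\textbf{2. A nonlinear solution.} Let $T=c_0\ep^{-2}$. The operator
$\partial_\tau-L_\sigma$ has a right inverse on $C([0,T])$ of norm at most $CT$,
uniformly in $\sigma\in[0,4d\kappa]$. Indeed, if both eigenvalues have real part at
most $-\al/2$, integrate forward from $0$. Otherwise they are real and at least
$\al$ apart, and we integrate each eigencomponent from $0$ or from $T$ according to
the sign of its eigenvalue.

On multiples of $\psi_n$, the linear part of the transformation in
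Lemma~\ref{lem:nf} reduces the linear part of \eqref{env} to
$L_{s_n}+\mathcal O(\ep^2)$. If $c_0$ is small, the corresponding differential
operator therefore also has a right inverse of norm at most $CT$.

Consider formal series $\sum_nb_n(\tau)\psi_n$ with norm
$\sum_n\sup_{[0,T]}|b_n|$. They form a Banach algebra, since
$2\psi_n\psi_l=\psi_{n+l}+\psi_{|n-l|}$. The nonlinearity in \eqref{env} is cubic,
and $T(\delta\ep)^2=c_0\delta^2$. For small fixed $\delta>0$, the contraction
principle in this algebra gives a solution of \eqref{env} with
\begin{equation}\label{Bsol}
B=\delta\ep\,b(\tau)\psi_1+\mathcal O(\delta^3\ep)\qquad\text{on }[0,T].
\end{equation}

\textbf{3. No dNLS solution follows it.} For $X\in\ell^\infty$, let $\Pi X$ be a
Banach limit of the averages of $X_j\cos(k\cdot j)$ over the cubes
$|j|_\infty\le n$. Boundary terms vanish in the limit, so
$\Pi(\kappa\Delta X)=-s\Pi X$. Also $\Pi\psi_1\in\{1/2,1\}$.

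Suppose that $A$ solves \eqref{dNLS} and $\|A-B\|_\infty\le\delta^3\ep$ on $[0,T]$.
Then $(\Pi A)'=L_s\Pi A+\mathcal O(\delta^3\ep^3)$. Hence $\omega(\Pi A)$, and with it
$\omega(\Pi B)$, changes by $\mathcal O(\delta^3\ep)$ over $[0,T]$. By \eqref{drift}
and \eqref{Bsol}, however, $\omega(\Pi B)$ changes by at least
\[
\tfrac12\delta\ep\big(|e^{c_0m}-1|-C\ep^2\big)-C\delta^3\ep .
\]
Since $D\ne0$, this is a contradiction for small $\delta$. Thus
$\sup\|A-B\|_\infty>\delta^3\ep$, and the lower bound in \eqref{equiv} completes
the proof.
\end{proof}

For example, $(\al,h,\Lambda)=(3,5,0)$ satisfies \eqref{H}, and $s=4$ gives $D=25$.
For these parameters Theorem~\ref{thm:main}(a) holds for $\kappa\le\kappa_0$ and
fails for every $\kappa\ge1/d$.

If $h^2=\al^2+\Lambda^2$ and $\Lambda\ne0$, then $s=0$ gives
$D=\Lambda(3\al^2+\Lambda^2)/4\ne0$. So the second condition in \eqref{H} cannot be
dropped either. We do not determine the largest possible $\kappa_0$, and we do not
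claim that the parameters simulated in \cite{muda} lie below it.

\appendix
\section{Discrete breathers vs.\ discrete solitons}

Breathers were observed numerically in \cite{muda} to lie within
$\mathcal O(\ep^3)$ of the ansatz built on a soliton. With Lemma~\ref{lem:nf}, this
and an all-time bound near stable solitons follow at any coupling. The arguments
are the classical ones of averaging theory \cite{svm}.

\begin{proposition}
Let $\kappa\ge0$, let $\tilde A\in\ell^2$ be a stationary solution of \eqref{dNLS},
and put $\mathcal M=DF(\tilde A)$. The following hold for small $\ep$.
\begin{enumerate}
\item[(i)] If $\mathcal M$ is invertible on $\ell^2$, then \eqref{dKG} has a solution
of period $2\pi/\Omega$ with $\sup_t\mathcal E_2(t)\le C\ep^3$, where $A=\tilde A$.
\item[(ii)] Suppose that the spectrum of $\mathcal M$ lies in $\{\re\lambda<0\}$, and
fix a solution with $A(\tau)\to\tilde A$ in $\ell^2$. Then every solution of
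\eqref{dKG} with $\mathcal E_2(0)\le C_0\ep^3$ satisfies $\mathcal E_2(t)\le C\ep^3$
for all $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) With $Z=\tilde A+W$, equation \eqref{NF} reads $W'=\mathcal MW+g(W,\tau)$. Here
$g$ has period $\pi\mu$ and $\|g(0,\tau)\|_2\le C\ep^2$. Its Lipschitz constant on
$\{\|W\|_2\le b\}$ is at most $C(b+\ep^2)$. Solutions of period $\pi\mu$ are the
fixed points of
\[
W(\tau)=\big(1-e^{\pi\mu\mathcal M}\big)^{-1}
\int_0^{\pi\mu}e^{s\mathcal M}g(W(\tau-s),\tau-s)\,ds .
\]
Since $1-e^{\pi\mu\mathcal M}=-\pi\mu\mathcal M(1+\mathcal O(\mu))$, the inverse has
norm at most $C/\mu$. The contraction principle gives $W=\mathcal O(\ep^2)$, and
\eqref{equiv} applies.

(ii) Choose $\tau_1$ with $\|A-\tilde A\|_2\le b$ for $\tau\ge\tau_1$. By
\eqref{equiv} and Lemma~\ref{lem:finite}(i), $W=Z-A$ is $\mathcal O(\ep^2)$ on
$[0,\tau_1]$. Afterwards, as long as $\|W\|_2\le b$,
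\[
\|W'-\mathcal MW\|_2\le Cb\|W\|_2+C\ep^2 .
\]
The semigroup $e^{\tau\mathcal M}$ decays exponentially. For small $b$, variation of
constants therefore gives $\|W\|_2\le C\ep^2$ for all $\tau\ge\tau_1$, and
\eqref{equiv} applies again.
\end{proof}

\end{document}
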